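\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\title{Which shapes of cardboard make a laser?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random reflections, stopped random walks, Green function, overshoot, integral test}
\subjclass[2020]{60G50, 60K05, 60J45, 37D50}

\begin{document}

\begin{abstract}
We study Lambertian reflections of light in dimensions $d\ge3$. For a semi-infinite tube with a Lipschitz cross-section, we determine the brightness seen from any point of the opening, at all angular scales, with an error term. When the source is at depth $s$, the exit distribution is at total variation distance asymptotic to $cs^{2-d}$ from an absolutely continuous limit. We identify both the limit and the constant. These results extend and correct the brightness singularity theorem of Burdzy and Tadi\'c. While no such tube collimates light, some tapered cavities do. A horn with convex profile $f$ collimates the light from a receding source if and only if $\int (f')^{d-1}/f=\infty$. In particular, a cardboard laser exists in three dimensions.
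\end{abstract}

\maketitle

\section{Introduction}

This article is about the light that comes out of a deep cavity whose walls scatter rays according to the cosine law. As in the paper of Burdzy and Tadi\'c \cite{BT1}, such walls are called ``cardboard,'' and the cavity is a ``laser'' if the exiting rays become parallel as the source of light recedes from the opening. It was shown in \cite{BT1} that a planar strip is a laser and that a round tube in $\R^3$ is not. In the round tube one sees instead a very bright spot. The sequel \cite{BT2} treats round tubes in all dimensions $d\ge3$. The brightness theorems of these papers concern an observer at the center of the opening and angles of order $1/s$, where $s$ is the depth of the source. They have no error term, and the limiting exit distribution is not identified.

We will allow any Lipschitz cross-section, any position of the observer and any angular scale. We will find the limiting exit distribution and the exact rate of convergence to it. Our formula also shows that the brightness theorems, as stated in the arXiv versions of \cite{BT1,BT2}, need a correction.

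Thorns with smooth boundaries were proposed in \cite{BT1} as a subject for further study. We will see that they change the answer to the question in the title of that paper. Among the horns of revolution with a convex profile there are lasers in every dimension $d\geq 3$, and an integral test characterizes them.

Several earlier projects are close to ours. The approximately linear density of reflections along a round tube, and the resulting beam, go back to Clausing \cite{Cl} in the kinetic theory of gases, where a logarithmic correction for long tubes is also known \cite{PT}. Comets et al.\ constructed the reflection process in Lipschitz domains \cite{CPSV1} and studied transport through long random tubes \cite{CPSV2}. In a round tube the axial motion has i.i.d.\ steps, and the leading term of its Green function is classical \cite{Sp}. For other cross-sections it is a Markov walk. The harmonic function that we use is of the type constructed for such walks by Grama, Lauvergnat and Le Page \cite{GLL}. Menshikov, Vachkovskaia and Wade \cite{MVW} applied Lyapunov functions to stochastic billiards in planar tubes of varying width, and we will use the same general method for horns.

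The next section describes the model and states the results. Section \ref{sec:walk} contains estimates for the stopped walk of reflection points. They are applied to tubes in Section \ref{sec:tube}. Section \ref{sec:horn} deals with horns and can be read independently of Sections \ref{sec:walk} and \ref{sec:tube}.

\section{The model and main results}\label{sec:model}

\subsection{Tubes}
Let $d\ge3$ and let $\Omega\subset\R^{d-1}$ be a bounded connected open set with Lipschitz boundary. We assume that the boundary is $C^1$ on a relatively open set $\Sigma\subset\partial\Omega$ of full surface measure. The tube is $(0,\infty)\times\Omega$ and its wall is $W=(0,\infty)\times\Sigma$. The first coordinate will be called the depth.

A ray leaves a point of the wall in a direction that is independent of the past and has density $\varrho(\theta)\cos\theta$ on the unit sphere. Here $\theta<\pi/2$ is the angle with the inward normal. We will treat two laws at the same time.
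\begin{itemize}
\item[(L)] $\varrho$ is constant and $\Omega$ is arbitrary. This is the usual Lambert--Knudsen law.
\item[(B)] $\Omega$ is the unit ball and $\varrho(\theta)=|\mathbb S^{d-2}|^{-1}\sin^{2-d}\theta$. In other words, $\theta$ has density $\cos\theta$ and the tangential direction is uniform. This is the law described in \cite[Sect.~5]{BT1} and, in words, in \cite[Sect.~3]{BT2}.
\end{itemize}
We put $\varrho_*=\varrho(\pi/2)$.

Let $\xi_n=(x_n,\omega_n)$ be the consecutive reflection points in the doubly infinite tube $\R\times\Omega$, starting from the source $\xi_0=\xi$. Let
\[
X=x_1-x_0,\qquad \tau=\min\{n\ge 0:x_n\le0\},\qquad O=-x_\tau .
\]
With respect to the surface measure, the walk has the transition density
\[
K(\xi,\eta)=\varrho(\theta)\cos\theta\cos\theta'\,|\xi-\eta|^{1-d}
\]
if $\xi$ and $\eta$ see each other, and $0$ otherwise (see \cite[Sect.~2]{CPSV1}). Here $\theta$ and $\theta'$ are the angles between the chord and the normals at $\xi$ and $\eta$. The Green function is $G=\sum_{n\ge1}K^n$, where $K$ is restricted to $W$.

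The ray exits at a point $Y\in\Omega$ with a direction $V$. We denote the distribution of $(Y,V)$ by $\mu_\xi$. Let $\eta(y,v)$ be the point of the wall seen from $y$ in the direction $-v$. We have $\cos\theta\,d\eta\,dv=|v_1|\,dy\,dv$, where $\theta$ is the angle between $v$ and the normal at $\eta$. Hence the rays that were reflected at least once contribute
\begin{equation}\label{eq:bright}
\varrho(\theta)\,G(\xi,\eta(y,v))\,|v_1|\,dy\,dv
\end{equation}
to $\mu_\xi$. The factor $\varrho G$ is the apparent brightness. Define
\[
\kappa=\frac{2}{\int_\Sigma\E_{(0,\omega)}X^2\,d\omega},\qquad
\lambda=\kappa\varrho_*\big|\{(y,y'):[y,y']\subset\Omega\}\big|,\qquad
h(\xi)=x+\E_\xi O
\]
for $\xi=(x,\omega)\in W$. Let $\Lambda(t)=\log(2+t)$ if $d=3$ and $\Lambda(t)=1$ if $d\ge4$. In the results on tubes, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $\Omega$ and the reflection law.

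\begin{thm}\label{thm:green}
The function $G$ is symmetric. If $\xi,\eta\in W$ have depths $s$ and $t$, and $s\ge t+1$, then
\begin{equation}\label{eq:green}
|G(\xi,\eta)-\kappa h(\eta)|\le C\int_{s-t}^{s+1}u^{2-d}\,du .
\end{equation}
We have $h(\eta)=t+\lambda\log(2+t)+O(1)$ if $d=3$, and $h(\eta)=t+O(1)$ if $d\ge4$. In particular, whenever $|s-t|\ge1$,
\begin{equation}\label{eq:min}
G(\xi,\eta)=\kappa\min(s,t)+O\big(\Lambda(\min(s,t))\big).
\end{equation}
\end{thm}

Letting $s\to\infty$ in \eqref{eq:green}, we see that the logarithm in \eqref{eq:min} cannot be removed. Suppose that an observer looks into the tube at a small angle $\psi$ with the axis, and that the line of sight covers a transversal distance $\ell$ before it meets the wall. Then $t=\ell\cot\psi$, so the brightness is about $\kappa\varrho_*\min(s,\ell/\psi)$. The bright spot has a flat top.

Let $\mathcal B(r)$ be the set of exit directions whose transversal component has length at most $r$, and let $B_\delta$ be the ball of radius $\delta$ about $0\in\R^{d-1}$.

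\begin{corol}\label{cor:BT}
Let $\Omega$ be the unit ball, let $\sigma^2=\E X^2$ and let $\xi$ have depth $s$. For all $0<r_1<r_2<\infty$,
\[
\lim_{s\to\infty}\lim_{\delta\to0}\frac{s^{d-2}}{|B_\delta|}\,
\P_\xi\Big(V\in\mathcal B\Big(\frac{r_2}{s}\Big)\setminus\mathcal B\Big(\frac{r_1}{s}\Big),\,Y\in B_\delta\Big)
=\frac{2\varrho_*}{\sigma^2}\int_{r_1}^{r_2}\min(1,r)\,r^{d-3}\,dr .
\]
\end{corol}

For $d=3$ and law (B), this is the limit studied in \cite[Thm.~2.1 and Sect.~5.1]{BT1}. There $\sigma^2=\pi/2$ and $\varrho_*=1/(2\pi)$. So the limit is $(r_2^2-r_1^2)/\pi^2$ for $r_2\le1$, and $2(r_2-r_1)/\pi^2$ for $r_1\ge1$. The value stated in \cite{BT1} is $(r_2-r_1)/(2\pi^2)$ for $r_2<1$. We explain the difference in Section \ref{sec:disc}.

We write $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

\begin{thm}\label{thm:tv}
The measure
\[
\mu_\infty(dy,dv)=\kappa\,\varrho(\theta)\,h(\eta(y,v))\,|v_1|\,dy\,dv
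\]
is a probability measure. If $\xi$ has depth $s\ge8$ then
\[
\|\mu_\xi-\mu_\infty\|=\frac{\lambda}{d-2}\,s^{2-d}+O(s^{1-d}\log s).
\]
\end{thm}

For the round tube of radius 1 in $\R^3$, the main term is $3/(8s)$ under (L) and $1/(\pi s)$ under (B). Since $\mu_\infty$ has a density, none of our tubes is a laser.

\subsection{Horns}
Let $-\infty\le a<0$ and let $f:(a,0]\to(0,\infty)$ be a convex $C^1$ function with $f(a+)=f'(a+)=0$. The horn is
\[
H=\{(z,y)\in\R\times\R^{d-1}: a<z<0,\ |y|<f(z)\}.
\]
The axial coordinate $z$ now increases toward the opening $\{z=0\}$. Reflections follow the law (L). We write $\P_z$ when the source is a point of the wall with axial coordinate $z$.

\begin{thm}\label{thm:horn}
Let $d\ge3$ and $\displaystyle J=\int_a^0\frac{f'(z)^{d-1}}{f(z)}\,dz$. The ray exits $H$ almost surely, and the following dichotomy holds.
\begin{enumerate}[(a)]
\item If $J=\infty$ then, as $z\downarrow a$, we have $Y\to0$ and $V\to(1,0,\dots,0)$ in $\P_z$-probability.
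\item If $J<\infty$ then for every $\eps>0$ there is $\delta>0$ such that $\P_z(V\in S)\le\eps$ for all $z$ and all sets $S$ of directions of measure at most $\delta$.
\end{enumerate}
\end{thm}

For example, let $a=-1/e$ and $u=z-a$. The profile $u/\log^p(1/u)$, $p>0$, gives a laser if and only if $p\le1/(d-2)$. Thus $u/\log(1/u)$ is a laser in $\R^3$. No power $u^q$ with $q>1$ is a laser.

\section{Stopped random walks on the wall}\label{sec:walk}

\subsection{A single step}

\begin{lemma}\label{lem:step}
\begin{enumerate}[(a)]
\item The kernel $K$ is symmetric and invariant under translations and reflections of the depth. If $\xi,\eta$ have depths $x,t$ then $K(\xi,\eta)\le C|x-t|^{-d-1}$.
\item $\P_\xi(X>2)\ge c$ for all $\xi$.
\item For every $L$ there are $c_L>0$ and probability measures $\pi_\omega$ on $W$ such that $\P_{(x,\omega)}(\xi_1\in\cdot)\ge c_L\pi_\omega$ for all $0<x\le L$ and $\omega\in\Sigma$.
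\item There are $n_0$ and $c_0>0$ such that any two walks can be coupled to have the same value of $\omega_{n_0}$ with probability at least $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Symmetry is clear under (L). Under (B) it holds because $\theta=\theta'$ in a round tube. The normals are perpendicular to the axis, so $\cos\theta$ and $\cos\theta'$ are at most $\operatorname{diam}\Omega/|\xi-\eta|$, and $\sin\theta\ge|x-t|/|\xi-\eta|$. This gives the bound for both laws.

(b)--(d) The kernel (B) dominates a positive multiple of the kernel (L), so we may assume (L). Write the direction as $v=(\sin\psi,u\cos\psi)$, with $u\in\mathbb S^{d-2}$, and let $n$ be the inward normal. Then $\cos\theta\,dv=(u\cdot n)\cos^{d-1}\psi\,d\psi\,du$. Hence $(\omega_n)$ is the Lambertian walk in $\Omega$, and $X=|\omega_1-\omega_0|T$, where $T$ is independent of $\omega_1$ and has density proportional to $(1+t^2)^{-(d+1)/2}$. The uniform interior cone property of $\Omega$ gives $\P(|\omega_1-\omega_0|\ge c)\ge c$. This implies (b) and (c).

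By \cite[Thm.~2.1(ii)]{CPSV1}, in a bounded domain of our class the law of $\omega_n$ converges to the uniform law in total variation, exponentially fast and uniformly in the starting point. This implies (d).
\end{proof}

By part (a), $X$ is symmetric and, for $t\ge0$,
\begin{equation}\label{eq:tail}
\P_\xi(X>t)\le C(1+t)^{-d},\qquad \E_\xi(X-t)^+\le C(1+t)^{1-d}.
\end{equation}
For $b\ge0$ and $\xi=(x,\omega)$ let
\[
\phi_b(\xi)=x\wedge b-\E_\xi(x_1\wedge b)=\E_\xi(X-|x-b|)^+ .
\]
Integrating first in $x$, we obtain
\begin{equation}\label{eq:kappa}
\int_{\R\times\Sigma}\phi_b(\xi)\,d\xi=1/\kappa .
\end{equation}

\subsection{Occupation times and overshoot}
The set $W_j=(j-1,j]\times\Sigma$, $j\geq 1$, will be called a cell, and $\1_j$ will denote its indicator. Let
\[
\cG\phi(\xi)=\E_\xi\sum_{n<\tau}\phi(\xi_n),
\]
so that $\cG=I+G$. We write $\tau_b=\min\{n\ge0:x_n\le b\}$, and $\cG_b$ for the operator defined with $\tau_b$ in place of $\tau$. By translation invariance, each estimate for $\tau$ has a version for $\tau_b$.

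\begin{lemma}\label{lem:occ}
For $\xi=(x,\omega)\in W$ we have $\tau<\infty$ a.s., and for $j\geq1$, $L\ge1$ and $b\ge0$,
\begin{gather}
\cG\1_j(\xi)\le C(1+x\wedge j),\label{eq:occ}\\
\P_\xi(O\ge L)\le CL^{2-d},\qquad \E_\xi O\le C\Lambda(x),\label{eq:over}\\
\cG\phi_b(\xi)=x\wedge b+\E_\xi O.\label{eq:ident}
\end{gather}
Moreover, $h(\xi)=\int_WK(\xi,\eta)h(\eta)\,d\eta$.
\end{lemma}

\begin{proof}
Let $A_n=\sup_j\E_\xi\sum_{i<\tau\wedge n}\1_j(\xi_i)$ and note that $A_n\le n$. By the definition of $\phi_b$,
\begin{equation}\label{eq:stop}
\E_\xi\sum_{i<\tau\wedge n}\phi_b(\xi_i)=x\wedge b-\E_\xi(x_{\tau\wedge n}\wedge b)\le x+\E_\xi(O;\tau\le n).
\end{equation}
Lemma \ref{lem:step}(b) gives $\phi_j\ge c\1_j$. Hence $cA_n\le x+\E_\xi(O;\tau\le n)$. Splitting according to the cell from which the last step is taken and using \eqref{eq:tail}, we get
\[
\E_\xi(O;\tau\le n)\le L+CA_n\sum_{j\ge1}(j+L)^{1-d}\le L+CA_nL^{2-d}.
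\]
Since $d\ge3$, we can fix $L$ so large that the last term is at most $cA_n/2$. It follows that $A_n$ and $\E_\xi(O;\tau\le n)$ are at most $C(1+x)$. The strong Markov property at the first visit to $W_j$ now yields \eqref{eq:occ}.

The martingale $x_{\tau\wedge n}$ is bounded below by an integrable random variable, so it converges. Every cell is visited finitely many times before $\tau$. Therefore $\tau<\infty$, a.s. We obtain \eqref{eq:ident} by letting $n\to\infty$ in the equality in \eqref{eq:stop}. Next, \eqref{eq:tail} and \eqref{eq:occ} give
\[
\P_\xi(O\ge L)\le C\sum_j j(j+L)^{-d},\qquad
\E_\xi O=\cG\phi_0(\xi)\le C\sum_j(1+x\wedge j)j^{1-d},
\]
which proves \eqref{eq:over}. The last claim follows by conditioning on $\xi_1$, because $\E_\xi x_1=x$.
\end{proof}

\subsection{Loss of memory}

\begin{lemma}\label{lem:forget}
Let $F$ be a bounded function of $(\xi_{\tau-1},\xi_\tau)$. Then $\E_\xi F$ has a limit $\E_\infty F$ as the depth $x$ of $\xi$ goes to infinity, and
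\[
|\E_\xi F-\E_\infty F|\le C(1+x)^{2-d}\sup|F| .
\]
\end{lemma}

\begin{proof}
Let $\eps(t)$ be the supremum of $|\E_\xi F-\E_{\xi'}F|$ over all such $F$ with values in $[0,1]$ and all $\xi,\xi'$ of depth greater than $t$. It will suffice to show that $\eps(t)\le Ct^{2-d}$.

First we find $t_0$ with $\eps(t_0)<1$. Choose $L$ so that $\P_\xi(O\ge L)\le1/2$ for all $\xi$. Choose $M$ so that $\P_\xi(\max_{n\le n_0}|x_n-x_0|\ge M)\le c_0/4$ for all $\xi$. Put $t_0=L+M$. Run two independent walks from depths greater than $t_0$, each until its own time $\tau_{t_0}$. With probability at least $1/4$, both depths are then in $(M,t_0]$. Couple the next $n_0$ steps as in Lemma \ref{lem:step}(d). With conditional probability at least $c_0/2$, both walks stay in $W$ and finish with the same $\omega$, at depths at most $t_0+M$. By Lemma \ref{lem:step}(c), one more step takes them to the same point of $W$ with probability bounded below. Hence $\eps(t_0)<1$.

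Now let $0\le F\le1$, $u(\xi)=\E_\xi F$ and $b>0$. For $\xi$ of depth greater than $b$ we have $u(\xi)=\E_\xi F^*$, where
\begin{equation}\label{eq:Fstar}
F^*=u(\xi_{\tau_b})\1_{(x_{\tau_b}>0)}+F\1_{(x_{\tau_b}\le0)}
\end{equation}
is a function of $(\xi_{\tau_b-1},\xi_{\tau_b})$. Take $b=t'+L$, with any $t'>0$ and $L\ge1$. On the event $\{x_{\tau_b}>t'\}$, the variable $F^*$ lies in a fixed interval of length $\eps(t')$. Truncating $F^*$ to this interval changes its expectation by at most $CL^{2-d}$, by \eqref{eq:over}. Thus
\[
\eps(t+t'+L)\le\eps(t)\eps(t')+CL^{2-d}.
\]
It follows that $\eps(\infty)\le\eps(\infty)^2$, so $\eps(\infty)=0$. Put $a_k=3^{k(d-2)}\eps(3^k)$ and take $t=t'=L=3^k$. We get $a_{k+1}\le3^{d-2}\eps(3^k)a_k+C\le a_k/2+C$ for large $k$. So $(a_k)$ is bounded.
\end{proof}

\begin{lemma}\label{lem:pot}
If $|\phi|\le\1_j$ then, for all $\xi\in W$ of depth $s$,
\[
\Big|\cG\phi(\xi)-\kappa\int_W\phi h\Big|\le CS(j),\qquad
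S(j):=\sum_{i=1}^j\big(1+(s-i)^+\big)^{2-d}.
\]
\end{lemma}

\begin{proof}
Since $\cG_j\phi=0$, we have $\cG\phi=\sum_{i=1}^ju_i$, where
\[
u_i(\xi)=\cG_{i-1}\phi(\xi)-\cG_i\phi(\xi)=\E_\xi\big[\cG_{i-1}\phi(\xi_{\tau_i})\big].
\]
By \eqref{eq:occ}, $|\cG_{i-1}\phi|\le C$ at all points of depth at most $i$. Lemma \ref{lem:forget}, applied at level $i$, shows that $u_i$ has a limit at infinite depth and differs from it by at most $C(1+(s-i)^+)^{2-d}$. So $\cG\phi$ has a limit $\cG\phi(\infty)$, and $|\cG\phi(\xi)-\cG\phi(\infty)|\le CS(j)$.

It remains to identify the limit. For $b\ge j$, the symmetry of $G$ and \eqref{eq:ident} give
\[
\int_W\phi_b\,\cG\phi=\int_W\phi\,\cG\phi_b=\int_W\phi h .
\]
The function $\cG\phi$ is bounded. Hence, by \eqref{eq:kappa} and dominated convergence, the left hand side tends to $\cG\phi(\infty)/\kappa$ as $b\to\infty$.
\end{proof}

\section{Tubes}\label{sec:tube}

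We will need the asymptotics of $\bar\phi(t)=\int_\Sigma\phi_0(t,\omega)\,d\omega$. By translation invariance and symmetry,
\begin{equation}\label{eq:flux}
\bar\phi(t)=\int_{(t,\infty)\times\Sigma}\P_\eta(\tau=1)\,d\eta .
\end{equation}
Parametrize the rays counted here by the points $y,y'$ at which they cross the depths $0$ and $t$. Up to a null set, these are exactly the pairs with $[y,y']\subset\Omega$, and
\[
\cos\theta\,d\eta\,dv=t^2(t^2+|y-y'|^2)^{-(d+1)/2}\,dy\,dy'.
\]
Since $\cos\theta\le C/t$, we have $\varrho(\theta)=\varrho_*(1+O(t^{-2}))$. Therefore
\begin{equation}\label{eq:barphi}
\kappa\bar\phi(t)=\lambda t^{1-d}\big(1+O(t^{-2})\big),\qquad t\to\infty .
\end{equation}

\subsection{Brightness}
The kernel $K$ may be unbounded, so some care is needed to pass from Lemma \ref{lem:pot} to a pointwise estimate.

\begin{proof}[Proof of Theorem \ref{thm:green}]
Symmetry follows from Lemma \ref{lem:step}(a). On $W$, write $K=K_1+K_2$, where $K_1$ consists of the steps that change the depth by at most 1. Both kernels are symmetric and $K_2$ is bounded. By Lemma \ref{lem:step}(b), the integral of $K_1$ in either variable is at most some $q<1$. Put
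\[
R=\sum_{n\ge1}K_1^n,\qquad M=K_2(I+R).
\]
Let $\zeta$ have depth $x$. A path of $n$ steps from $\zeta$ to $\eta$ contains a step that changes the depth by at least $|x-t|/n$. We bound the kernel of that step by Lemma \ref{lem:step}(a), and integrate out the earlier steps from one end and the later steps from the other. This shows that $K_1^n(\zeta,\eta)$ and $K_2K_1^{n-1}(\zeta,\eta)$ are at most $Cn^{d+2}q^{n}|x-t|^{-d-1}$. We also have $K_2K_1^{n-1}\le Cq^{n}$. Hence
\begin{equation}\label{eq:RM}
R(\zeta,\eta)\le C|x-t|^{-d-1},\qquad M(\zeta,\eta)\le C(1+|x-t|)^{-d-1}.
\end{equation}

Let $\phi=M(\cdot,\eta)$. Decomposing a path at its last $K_2$-step, we get
\[
G(\xi,\eta)=R(\xi,\eta)+\cG\phi(\xi).
\]
Iterating $h=K_2h+K_1h$ gives $h=(I+R)K_2h$, because $K_1^nh(\zeta)\le Cq^n(1+x+n)\to0$. By symmetry of $K_1$ and $K_2$, this says that $\int_W\phi h=h(\eta)$. Put $D=s-t\ge1$. We apply Lemma \ref{lem:pot} to each $\phi\1_j$ and use \eqref{eq:RM} to obtain
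\begin{equation}\label{eq:sum}
|G(\xi,\eta)-\kappa h(\eta)|\le CD^{-d-1}+C\sum_{j\ge1}(1+|j-t|)^{-d-1}S(j).
\end{equation}
Let $Q=\int_D^{s+1}u^{2-d}\,du$ and $j_0=\lceil t\rceil$. Then $Q\ge cD^{2-d}$, and $S(j)\le S(j_0)\le CQ$ for $j\le j_0$. The difference $S(j_0+l)-S(j_0)$ is at most $ClD^{2-d}$ for $0\le l\le D/2$, and at most $l$ for all $l\geq0$. So the right hand side of \eqref{eq:sum} is at most $C(Q+D^{2-d}+D^{1-d})\le CQ$. This proves \eqref{eq:green}.

We have $Q\le C\Lambda(t)$, and $0\le h(\eta)-t\le C\Lambda(t)$ by \eqref{eq:over}. Together with symmetry, this gives \eqref{eq:min} and the claim about $h$ for $d\ge4$.

Finally, let $d=3$. We compute $h(\xi)-s=\cG\phi_0(\xi)$ using \eqref{eq:min}. The error term in \eqref{eq:min} contributes $O(1)$, because $\phi_0\le C(1+t)^{-2}$ at depth $t$. So do the depths with $|t-s|<1$, by \eqref{eq:occ}. Thus, by \eqref{eq:barphi},
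\[
h(\xi)-s=\kappa\int_0^\infty\min(s,t)\bar\phi(t)\,dt+O(1)=\lambda\log(2+s)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BT}]
A ray leaving the wall at depth $t$ hits the opening at a point whose density is continuous. At the center this density equals
\[
k(t)=\varrho(\theta)\,t\,(1+t^2)^{-(d+1)/2}\sim\varrho_*t^{-d},\qquad t\to\infty.
\]
The ray to the center has its direction in the given annulus if and only if $t$ belongs to
\[
I_s=\{t:r_1/s<(1+t^2)^{-1/2}\le r_2/s\}.
\]
The occupation measure of the depth has no atom other than $s$, and $s$ is not an endpoint of $I_s$ when $s$ is large. By dominated convergence, the inner limit is $s^{d-2}\cG(k\1_{I_s})(\xi)$. The depths with $|t-s|<1$ contribute $O(1/s)$, by \eqref{eq:occ}. Since $\kappa|\Sigma|=2/\sigma^2$, formula \eqref{eq:min} shows that the rest is asymptotic to
\[
\frac{2\varrho_*}{\sigma^2}\,s^{d-2}\int_{s/r_2}^{s/r_1}\min(s,t)\,t^{-d}\,dt .
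\]
The substitution $t=s/r$ completes the proof.
\end{proof}

\subsection{Exit distribution}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
For a function $F$ of $(Y,V)$ with $|F|\le1$, let $e_F(\eta)=\E_\eta(F;\tau=1)$. Throughout the proof, $t$ is the depth of $\eta$. We have $|e_F(\eta)|\le C(1+t)^{-d}$ and $\E_\xi F=\cG e_F(\xi)$. Lemma \ref{lem:pot}, \eqref{eq:occ} and dominated convergence give $\E_\infty F=\kappa\int_We_Fh$. This is $\mu_\infty(F)$, by the change of variables used in \eqref{eq:bright}. Taking $F=1$ shows that $\mu_\infty$ is a probability measure.

Define a measure $\nu_s$ by $\nu_s(F)=\kappa\int_W(t-s)^+e_F(\eta)\,d\eta$. By \eqref{eq:flux} and \eqref{eq:barphi}, its total mass is
\[
p_s=\kappa\int_s^\infty\bar\phi(r)\,dr=\frac{\lambda}{d-2}\,s^{2-d}+O(s^{-d}).
\]
We claim that, uniformly in $F$ with $|F|\le1$ and $\mu_\infty(F)=0$,
\begin{equation}\label{eq:exp}
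\E_\xi F=-\nu_s(F)+O(s^{1-d}\log s).
\end{equation}

Let $u(\zeta)=\E_\zeta F$. By Lemma \ref{lem:forget}, $|u|\le C(1+x)^{2-d}$ at depth $x$. Take $b=s/2$ in \eqref{eq:Fstar} and write $F^*=F_1+F_2+F_3$, according to whether $x_{\tau_b}$ lies in $(b/2,b]$, $(0,b/2]$ or $(-\infty,0]$. Since $\E_\infty F^*=0$,
\[
\E_\xi F=\sum_{i=1}^3(\E_\xi F_i-\E_\infty F_i).
\]

We have $|F_1|\le Cs^{2-d}$. By Lemma \ref{lem:forget} at level $b$, the first difference is $O(s^{4-2d})$, which is $O(s^{1-d})$.

By \eqref{eq:occ} at level $b$ and Lemma \ref{lem:step}(a), the probability that $x_{\tau_b}$ falls in a given subinterval of $(0,b/2]$ of length at most 1 is at most
\[
C\sum_jj(j+s)^{-d-1}\le Cs^{1-d},
\]
for any starting depth greater than $b$. So the second difference is bounded by $Cs^{1-d}\sum_{i\le s}i^{2-d}\le Cs^{1-d}\log s$.

Finally, $\E_\xi F_3=\cG_be_F(\xi)$. We apply \eqref{eq:min} at level $b$, and \eqref{eq:occ} for $|t-s|<1$, to get
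\[
\E_\xi F_3=\kappa\int_{t>b}(\min(s,t)-b)\,e_F(\eta)\,d\eta+O(s^{1-d}\log s).
\]
The argument in the first paragraph, at level $b$, and \eqref{eq:over} give
\[
\E_\infty F_3=\kappa\int_{t>b}(t-b)\,e_F(\eta)\,d\eta+O(s^{1-d}\log s).
\]
The difference of the main terms is $-\nu_s(F)$, so \eqref{eq:exp} holds.

We apply \eqref{eq:exp} to $F=\1_A-\mu_\infty(A)$. Uniformly in $A$,
\[
\mu_\xi(A)-\mu_\infty(A)=p_s\mu_\infty(A)-\nu_s(A)+O(s^{1-d}\log s).
\]
The main term is at most $p_s$ in absolute value. Now let $A$ be the set of $(y,v)$ such that $\eta(y,v)$ has depth greater than $s$. Then $\nu_s(A)=p_s$ and $\mu_\infty(A)=O(s^{2-d})$. Hence $\|\mu_\xi-\mu_\infty\|=p_s+O(s^{1-d}\log s)$.
\end{proof}

\subsection{Discussion of the results}\label{sec:disc}
An observer at the center of a round tube who looks at the angle $r/s$ sees the wall at depth about $s/r$. For $r<1$ this is behind the source, where the Green function is nearly constant. The computation in \cite[Sect.~5.1]{BT1} uses the linear part of the Green function, which corresponds to $r>1$. For the same reason, the expression $c(r_2^{d-2}-r_1^{d-2})$ in \cite[Thm.~1.1]{BT2} belongs to the range $r_1\ge1$. The remaining factor 4 in the three dimensional formula has two sources. The Green function of Brownian motion on a half-line is $2\min(s,t)$, and the azimuth $\Phi$ of \cite{BT1} has density $1/\pi$.

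In a round tube, classical fluctuation theory makes $\mu_\infty$ explicit. Ladder heights have mean $\sigma/\sqrt2$, so by Wald's identity $h$ is $\sigma/\sqrt2$ times their renewal function. If $\varphi$ is the characteristic function of $X$, the Spitzer--Baxter identity (see \cite[Ch.~XVIII]{Fe}) gives
\[
\int_0^\infty e^{-pt}h(t)\,dt=\frac{\sigma}{\sqrt2\,p}
\exp\Big(-\frac p\pi\int_0^\infty\frac{\log(1-\varphi(u))}{p^2+u^2}\,du\Big),\qquad p>0 .
\]

\section{Horns}\label{sec:horn}

By scaling we may assume that $f(0)=1$. Our assumptions imply that $f'>0$. For $k\ge0$ define $b_k$ and $m_k$ by
\[
f(b_k)=2^{-k},\qquad m_k=f'(b_k).
\]
Then $m_k\downarrow0$ and $b_{k}-b_{k+1}\ge2^{-k-1}/m_k$. The part of $J$ over $(b_{k+1},b_k)$ lies between $m_{k+1}^{d-2}\log2$ and $m_k^{d-2}\log2$. So $J<\infty$ if and only if $\sum_km_k^{d-2}<\infty$. Constants in this section depend only on $d$ and $f$.

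Let $Z_n$ be the axial coordinate of the $n$-th reflection point, with $Z_n=+\infty$ after the exit. By rotational symmetry, $(Z_n)$ is a Markov chain. Let $N=\sup\{n:Z_n<\infty\}$ and $e(z)=\P_z(N=0)$. Then
\begin{equation}\label{eq:hazard}
\E_z\sum_{n\le N}e(Z_n)=\P_z(N<\infty)\le1 .
\end{equation}

\subsection{A single flight}
Fix a point $(z,y)$ of the wall and put $r=f(z)$, $m=f'(z)$ and $\be=-y/r$. A ray from this point has the form $(z\pm t,\,y+tw)$, $t>0$. We call it outward for the sign $+$ and inward for the sign $-$, and we call $w\in\R^{d-1}$ its slope. Let $w_1=w\cdot\be$. The inward normal is $(m,\be)/\sqrt{1+m^2}$, so the sign and the slope have the joint distribution
\begin{equation}\label{eq:slope}
\frac{\varrho_*}{\sqrt{1+m^2}}\,(w_1\pm m)^+\,\Pi(dw),\qquad \Pi(dw)=(1+|w|^2)^{-(d+1)/2}\,dw .
\end{equation}
We will compare the horn with cones. If $|w|>|\alpha|$ and $w_1+\alpha>0$, then the inequality $|y+tw|<r+\alpha t$ holds for $t>0$ if and only if
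\[
t<t_\alpha(w):=\frac{2r(w_1+\alpha)}{|w|^2-\alpha^2}.
\]

\begin{lemma}\label{lem:escape}
\begin{enumerate}[(a)]
\item $e(z)\ge cf'(z)^d$.
\item If $4r\le R\le1$ then $\P_z(Z_1<\infty,\ f(Z_1)\ge R)\le Ce(z)\,r/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $0<\beta\le m_0$ and
\begin{equation}\label{eq:aperture}
f(z+t)\ge\beta t-r\qquad\text{for }0<t\le|z| .
\end{equation}
If $|w-\beta\be/4|<\beta/8$ then
\[
|y+tw|<|t\beta/4-r|+t\beta/8\le\max(r,\beta t-r)\le f(z+t).
\]
So the outward rays with these slopes exit, and \eqref{eq:slope} gives $e(z)\ge c\beta^d$. Part (a) is the case $\beta=m$.

For (b), define $T$ by $f(z+T)=R$ and let $\beta=(R-r)/T$. By convexity, $m\le\beta\le m_0$, and $f(z+t)\ge r+\beta t$ for $t\ge T$. Suppose that an outward ray first meets the wall at some $t\ge T$. Then $|w|T\le R+r$ and $|w|t\ge f(z+t)-r\ge\beta t$. Thus
\[
\beta\le|w|\le\beta(1+3r/R),
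\]
and the probability in (b) is at most $C\beta^dr/R$. If no such ray exists, there is nothing to prove. If one exists, then $f(z+t)\ge|y+tw|\ge\beta t-r$ for $t\le T$. So \eqref{eq:aperture} holds and $e(z)\ge c\beta^d$.
\end{proof}

\begin{lemma}\label{lem:super}
The process $1/f(Z_n)$, set equal to $0$ after the exit, is a supermartingale. Consequently, $N<\infty$, a.s.
\end{lemma}

\begin{proof}
Outward rays do not increase $1/f$, and inward rays have $w_1>m$. Fix $w$ with $w_1>m$ and let $\beta=|w-w_1\be|$. Let $r_+$ and $r_-$ be the radii of the horn at the ends of the outward and inward rays with slope $w$, with $r_+=\infty$ in case of exit. In view of \eqref{eq:slope}, it will suffice to show that
\begin{equation}\label{eq:pair}
(w_1-m)\Big(\frac r{r_-}-1\Big)\le\frac{2m(w_1+m)^2}{(w_1+m)^2+\beta^2}\le(w_1+m)\Big(1-\frac r{r_+}\Big).
\end{equation}
By convexity, the horn contains its tangent cone at $z$. Hence
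\[
r_+\ge r+mt_m(w)=r\,\frac{(w_1+m)^2+\beta^2}{|w|^2-m^2},
\]
which is the second inequality.

Let the inward ray end at $z-t$. There is an angle $\gamma$ such that $tw_1-r=r_-\cos\gamma$ and $t\beta=r_-\sin\gamma$. Convexity gives $0\le r-r_-\le mt$. It follows that
\[
t(w_1-m)\le r_-(1+\cos\gamma),\qquad \frac r{r_-}-1\le\frac{mt}{r_-}.
\]
So the left hand side of \eqref{eq:pair} is at most $m(1+\cos\gamma)$, and $\cos\gamma>-1$. On the other hand, $t(w_1+m)\ge r_-(1+\cos\gamma)$, so
\[
\frac{(w_1+m)^2}{(w_1+m)^2+\beta^2}\ge\frac{(1+\cos\gamma)^2}{(1+\cos\gamma)^2+\sin^2\gamma}=\frac{1+\cos\gamma}2 .
\]
This proves \eqref{eq:pair}.

A non-negative supermartingale has bounded paths. By Lemma \ref{lem:escape}(a), $\inf_{n\le N}e(Z_n)>0$, a.s. Now \eqref{eq:hazard} shows that $N<\infty$, a.s.
\end{proof}

\subsection{The divergent case}
Call $k\ge1$ good if $m_{k-1}\le2m_{k+3}$. If $k<k'$ are not good and $k\equiv k'$ modulo 4, then $m_{k'-1}\le m_{k+3}<m_{k-1}/2$. Hence the sum of $m_k^{d-2}$ over the indices that are not good is always finite.

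Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let
\[
\chi_k(z)=\chi\Big(\frac{z-b_{k+1}}{b_k-b_{k+1}}\Big),\qquad
\Delta g(z)=\E_z\big(g(Z_1)-g(z);\,Z_1<\infty\big).
\]

\begin{lemma}\label{lem:drift}
If $k$ is good and $b_{k+3}<z<b_k$ then $m_k^{d-2}\Delta\chi_k(z)\le Ce(z)$.
\end{lemma}

\begin{proof}
Let $\alpha=m_{k-1}$. Then $\alpha/2\le m\le\alpha$ and $e(z)\ge c\alpha^d$. So it will suffice to show that $\Delta\chi_k(z)\le C\alpha^2$. Note that $0\le\chi_k'\le C\alpha/r$ and $|\chi_k''|\le C\alpha^2/r^2$.

The rays with $|w|\le3\alpha$ have probability at most $C\alpha^d\le C\alpha^2$. Suppose that $|w|>3\alpha$, and let $t_+$ and $t_-$ be the axial lengths of the outward and inward flights with slope $w$, when these exist. We have $z+r/\alpha<b_{k-1}$, so $f(z+t)\le r+\alpha t$ for $0\le t\le r/\alpha$. Since $t_\alpha(w)\le2r/(|w|-\alpha)<r/\alpha$, the outward ray hits the wall and
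\[
t_+\le t_\alpha(w)\le3r/|w|.
\]
Since $r-\alpha t\le f(z-t)\le r$, we have $t_-\le t_0(w)\le2r/|w|$, and $t_-\ge t_{-\alpha}(w)$ if $w_1>\alpha$. Therefore
\begin{gather*}
(w_1+m)^+t_+-(w_1-m)^+t_-\le2r\,\frac{((w_1+\alpha)^+)^2-((w_1-\alpha)^+)^2}{|w|^2-\alpha^2}\le\frac{Cr\alpha}{|w|},\\
(w_1\pm m)^+\,t_\pm^2\le\frac{Cr^2}{|w|}.
\end{gather*}
We have $\int|w|^{-1}\Pi(dw)<\infty$ because $d\ge3$. By Taylor's formula and \eqref{eq:slope}, the rays with $|w|>3\alpha$ contribute at most $C\alpha^2$ to $\Delta\chi_k(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}(a)]
Let the source be at $z_0$. Let $\mathcal K$ be the finite set of good $k$ with $b_{k+1}\ge z_0$, and put
\[
\Phi=\sum_{k\in\mathcal K}m_k^{d-2}\chi_k .
\]
Then $\Phi(z_0)=0$. We claim that $\Delta\Phi(z)\le Ce(z)$ for all $z$, with $C$ independent of $z_0$. The terms with $z\ge b_k$ are non-positive. There are at most three terms with $b_{k+3}<z<b_k$, and Lemma \ref{lem:drift} applies to them. If $z\le b_{k+3}$ then Lemma \ref{lem:escape}(b), with $R=2^{-k-1}$, gives $\Delta\chi_k(z)\le Ce(z)2^kf(z)$. The sum of $2^kf(z)$ over these $k$ is at most $1/4$. This proves the claim.

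Since $\Phi$ is bounded, the claim and \eqref{eq:hazard} yield
\[
\E_{z_0}\Phi(Z_N)=\lim_{n\to\infty}\E_{z_0}\Phi(Z_{n\wedge N})\le C\,\E_{z_0}\sum_{n\le N}e(Z_n)\le C .
\]
Hence, for every $j\ge1$,
\[
\P_{z_0}(Z_N>b_j)\le C\Big(\sum_{k\in\mathcal K,\ k\ge j}m_k^{d-2}\Big)^{-1}.
\]
The right hand side goes to $0$ as $z_0\downarrow a$, because $J=\infty$.

On the event $\{Z_N\le b_j\}$, the exiting ray crosses the sections of the horn at $b_j$ and $b_{j-1}$. Its slope therefore satisfies
\[
|w|\le\frac{3\cdot2^{-j}}{b_{j-1}-b_j}\le3m_{j-1},
\]
and we have $|Y|\le2^{-j}+|w||b_j|$. Since $j$ is arbitrary, the first bound shows that $w\to0$ in probability. The second bound then shows that $Y\to0$ in probability.
\end{proof}

\subsection{The convergent case}
Let $I_k=(b_{k+1},b_k]$.

\begin{lemma}\label{lem:last}
There is $k_0$ such that $\P_z(Z_N\in I_k)\le Cm_{k-1}^{d-2}$ for all $k\ge k_0$ and all $z$.
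\end{lemma}

\begin{proof}
Put $\rho=2^{-k}$, $b=b_{k-1}$ and $L=\rho/m_{k-1}$, so that $L\le b-b_k$. Define a non-decreasing function on $\R\cup\{+\infty\}$ by
\[
g(z)=\Big(\frac{\rho}{\max(b+2L-z,\,L)}\Big)^{d-2}.
\]
Note that $0\le g\le m_{k-1}^{d-2}$. Let $z<b$ and $T=b+2L-z$. Then $T\ge2L$ and $r/T\le m_{k-1}$.

Since $f$ is increasing, an outward ray with $w_1>0$ has $Z_1\ge z+t_0(w)$, and an inward ray has $Z_1\ge z-t_0(w)$. Also, $(w_1-m)^+\le w_1^+\le(w_1+m)^+$. Hence \eqref{eq:slope} gives
\[
\E_zg(Z_1)-g(z)\ge\frac{\varrho_*}{\sqrt{1+m^2}}\int w_1^+\big[g(z+t_0)+g(z-t_0)-2g(z)\big]\,\Pi(dw).
\]
If $t_0\le T/2$ then $z+t_0\le b+L$, and the bracket equals
\[
g(z)\big[(1-t_0/T)^{2-d}+(1+t_0/T)^{2-d}-2\big]\ge g(z)\,t_0^2/T^2 .
\]
If $t_0>T/2$ then the bracket is at least $-g(z)$, and $|w|<4r/T$. For $w$ in a fixed neighborhood of $\be$ we have $r\le t_0\le4r$, and $4r\le T/2$ when $k$ is large. So for large $k$,
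\begin{equation}\label{eq:sub}
\E_zg(Z_1)-g(z)\ge g(z)\big(c(r/T)^2-C(r/T)^d\big)\ge\frac c2\,g(z)(r/T)^2 .
\end{equation}
Here we used $d\ge3$ and $r/T\le m_{k-1}\to0$.

Now let $z\in I_k$. Then $r\ge\rho/2$, so the right hand side of \eqref{eq:sub} is at least $c(\rho/T)^d$. We also have $T\le3(b-z)$. An exiting ray crosses the section at $b$, so its slope satisfies $|w|\le3\rho/(b-z)\le9\rho/T$. By convexity, $m\le2\rho/(b-z)\le6\rho/T$. Thus $e(z)\le C(\rho/T)^d$. We have shown that
\[
\E_zg(Z_1)-g(z)\ge c\,e(z)\1_{I_k}(z),\qquad z<b .
\]
Let $\tau'=\min\{n:Z_n\ge b\}$. By optional stopping,
\[
\E_z\sum_{n<\tau'}e(Z_n)\1_{I_k}(Z_n)\le Cm_{k-1}^{d-2}.
\]
By Lemma \ref{lem:super}, the chain started in $[b,0)$ visits $I_k$ with probability at most $1/2$. Summing over the successive returns to $I_k$, we obtain
\[
\P_z(Z_N\in I_k)=\E_z\sum_{n\le N}e(Z_n)\1_{I_k}(Z_n)\le2Cm_{k-1}^{d-2}.\qedhere
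\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}(b)]
Since $J<\infty$, Lemma \ref{lem:last} provides $j$ such that $\P_z(Z_N\le b_j)\le\eps/2$ for all $z$. By \eqref{eq:hazard} and Lemma \ref{lem:escape}(a), the expected number of $n\le N$ with $Z_n>b_j$ is at most $Cm_j^{-d}$. At each of these times, the direction of the ray has a density bounded by $\varrho_*$. Hence
\[
\P_z(V\in S)\le\eps/2+Cm_j^{-d}|S|,
\]
and the claim follows.
\end{proof}

\subsection{Discussion of the results}
The test has a simple heuristic reading. Where the wall has slope $m$, the ray is reflected about $m^{-2}$ times while the radius doubles. At each reflection it flies straight out with probability about $m^d$. The horn is a laser when the sum of the resulting chances $m_k^{d-2}$ diverges, for then the ray escapes while it is still very deep.

If $a$ is finite and $f'$ is comparable to $f/u$, where $u=z-a$, then the condition $J=\infty$ reads $\int_0(f/u)^{d-2}\,du/u=\infty$. This has the same form as the It\^o--McKean test \cite{IM} for Brownian motion and a thorn in dimension $d+1$. We have not treated planar horns, horns with a non-convex profile, or horns whose cross-section is not round.

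\end{document}
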